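# Non-selfadjoint perturbations of fixed size in 2 dimensions. The parabolic case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the semiclassical spectrum of $P=hD_t-i\epsilon(h^2D_x^2+V(t,x))$, where $V$ is smooth, real, confining and periodic in $t$, and $\epsilon$ is independent of $h$. No analyticity, integrability or random perturbation is used. For every $\epsilon$, the eigenvalues follow a Bohr–Sommerfeld law, obtained by solving the variational problem of Melin and Sjöstrand for $P$. When $V$ is uniformly convex in $x$, the law holds to all orders, again for every $\epsilon$. For arbitrary $V$ and small fixed $\epsilon$, the spectrum is that of a one-dimensional selfadjoint problem modulo $O(h^N)$, uniformly across all branching levels.

**Contents**

1. Introduction
2. Floquet exponents and the variational problem
3. Estimates for sums of exponents
4. Reduction to a one-dimensional selfadjoint operator
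5. Invariant tori for convex potentials
6. Decoupling for a perturbation of fixed size

A. Proof of Proposition 6.1

## 1. Introduction

Consider a selfadjoint semiclassical operator in dimension 2 with periodic classical flow, and a non-selfadjoint perturbation of strength $\epsilon$. In the analytic case one expects the eigenvalues to obey Bohr–Sommerfeld conditions on complex Lagrangian tori. Away from saddle levels this is known for $\epsilon\le h^\delta$ [HiSj1], and near regular tori also for small fixed $\epsilon$ [MeSj2, Sj]. See [HiSjVu, HiSj4] for integrable flows, and [Re, KlOl] for recent work in one degree of freedom. Hitrik and Sjöstrand [HiSj3] treated a level with one saddle point, in the range $h^2\ll\epsilon\ll h^{1/2}$. The upper bound arises because the error left by averaging must beat an exponentially large resolvent.

All the two-dimensional results just quoted are perturbative. A non-perturbative approach was proposed by Melin and Sjöstrand [MeSj1]. They bounded the logarithm of a determinant by the integral of $\ln|p-z|$ over a complex deformation of phase space, and posed the problem of finding the best deformation.

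Here we solve this problem, and the branching problem for fixed $\epsilon$, for the operators
$$P=hD_t-i\epsilon Q(t),\qquad Q(t)=h^2D_x^2+V(t,x),\qquad (t,x)\in\mathbf T\times\mathbf R, \tag{1.1}$$
where $\mathbf T=\mathbf R/2\pi\mathbf Z$. We assume that $V$ is smooth and real, with
$$|\partial_t^a\partial_x^bV|\le C_{ab}(1+|x|)^{(2-b)_+},\qquad V\ge x^2/C-C. \tag{1.2}$$
Put $\omega=1/\epsilon$ and $\kappa=\sup V_{xx}$, and let $\langle\cdot\rangle$ denote the average over $t\in\mathbf T$.

Let $M$ be the time $2\pi$ evolution operator of $\omega hu_t+Q(t)u=0$. Its non-zero eigenvalues are simple and of the form $e^{-2\pi\epsilon\lambda_j/h}$, with $\lambda_0<\lambda_1<\cdots$ (Section 2). By Duhamel's formula, $P-z$ is invertible precisely when $1-e^{2\pi iz/h}M$ is. Hence the spectrum of $P$ consists of the points
$$z_{j,k}=hk-i\epsilon\lambda_j,\qquad k\in\mathbf Z,\quad j\ge0 .$$

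For real $\varphi\in C_0^\infty(\mathbf T\times\mathbf R)$ put $V_\varphi=V-\omega\varphi_t-\varphi_x^2$, and define
$$\mathcal G(\lambda)=\inf_\varphi\frac2{3\pi}\Big\langle\int(\lambda-V_\varphi)_+^{3/2}\,dx\Big\rangle. \tag{1.3}$$
We call a pair of real functions $(r,v)$ on $\mathbf T\times\mathbf R$ *admissible* if $r\ge0$, if $r^3+(1+x^2+v^2)r$ is integrable, and if $r_t+(rv)_x=0$ in the sense of distributions. Its *action* $I=\pi^{-1}\int r\,dx$ is then independent of $t$. Let $\mathcal E(I)$ be the infimum of
$$\mathcal A(r,v)=\frac1\pi\Big\langle\int\Big(\frac{r^3}3+Vr+\frac{\omega^2}4rv^2\Big)dx\Big\rangle \tag{1.4}$$
over the admissible pairs of action $I$.

**Theorem 1.1.** *Assume (1.2). The function $\mathcal E$ is strictly convex and $C^1$ on $[0,\infty)$, and $\mathcal G$ is its Legendre transform. Put $F=\mathcal E'$. For all $h>0$, $\epsilon>0$, $m\ge1$ and $j\ge0$,*
$$\Big|\sum_{i<m}\lambda_i-\frac{\mathcal E(hm)}h\Big|\le\sqrt{\kappa/2}\;hm, \tag{1.5}$$
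$$\big|\lambda_j-F\big(h(j+\tfrac12)\big)\big|\le10\,h\sqrt{\kappa(j+1)}. \tag{1.6}$$

To compare with [MeSj1], consider the determinant $\Delta(z)=\prod_j(1-e^{2\pi(iz-\epsilon\lambda_j)/h})$. Since $\sum_j(\lambda-\lambda_j)_+=\max_m\sum_{j<m}(\lambda-\lambda_j)$, Jensen's formula and (1.5) give
$$\frac1h\int_0^h\ln|\Delta(s-i\epsilon\lambda)|\,ds=\frac{2\pi\epsilon}{h^2}\big(\mathcal G(\lambda)+O(h)\big). \tag{1.7}$$
On the deformed phase space $\Lambda_\varphi=\{(t,x;\tau+i\varphi_t,\xi+i\varphi_x)\}$, the symbol $p$ of $P$ equals $\tau+2\epsilon\varphi_x\xi-i\epsilon(\xi^2+V_\varphi)$. Integrate first in $\tau$ in $(2\pi h)^{-2}\int_{\Lambda_\varphi}\ln|p-z|$, and discard the divergent part, which is affine in $\lambda$. What remains is $2\pi\epsilon h^{-2}$ times the functional in (1.3). In this sense, (1.7) says that the optimized Melin–Sjöstrand bound is attained.

For fixed $\epsilon$, the number of eigenvalues with $a\le\operatorname{Re}z\le b$ and $\operatorname{Im}z\ge-\epsilon\lambda$ is therefore
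$$h^{-2}\big((b-a)\,\mathcal G'(\lambda)+o(1)\big).$$
The Weyl law would correspond to $\varphi=0$. If it holds at all levels up to $\lambda$, then $\varphi=0$ is a minimizer in (1.3), and the first variation shows that $(\lambda-V)_+$ is independent of $t$. So the Weyl law fails except in that case.

By the Feynman–Kac formula, adding a real potential of size $\delta$ changes the sum in (1.5) by at most $m\delta$. No real potential of size $o(1)$ can therefore restore the Weyl law, in contrast with the random perturbations of [HaSj].

The next two results describe individual eigenvalues. The first rests on a KAM-type theorem with no smallness assumption.

**Theorem 1.2.** *Assume (1.2) and $\inf V_{xx}>0$, and fix any $\epsilon>0$. There are functions $F_\nu\in C^\infty([0,\infty))$, with $F_0=F$, such that for all $N$ and $I_0$,*
$$\lambda_j=\sum_{\nu<N}h^{2\nu}F_\nu\big(h(j+\tfrac12)\big)+O(h^{2N}),\qquad h\to0,$$
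*uniformly for $0\le hj\le I_0$.*

**Theorem 1.3.** *Assume (1.2). Let $N\ge1$, $E_0\ge\min V$ and $J=[\min V-1,E_0+1]$. There are $\epsilon_0,C>0$ such that the following holds for each fixed $\epsilon\in(0,\epsilon_0]$.*

*There are real functions $U_\nu\in C_b^N(\mathbf R\times J)$, independent of $h$, with $\|U_0\|_{C^N}\le C\epsilon^2$, such that the eigenvalues $\mu_0(\lambda)<\mu_1(\lambda)<\cdots$ of the selfadjoint operator*
$$h^2D_x^2+\langle V\rangle(x)+\sum_{\nu<N}h^\nu U_\nu(x,\lambda) \tag{1.8}$$
*satisfy $|\mu_j'|\le\frac12$ for small $h$, and*
$$\lambda_j=\mu_j(\lambda_j)+O(h^N), \tag{1.9}$$
*uniformly for $\lambda_j\le E_0$. In particular, (1.9) determines $\lambda_j$ modulo $O(h^N)$.*

Nothing is assumed here about the critical points of $\langle V\rangle$. For a double well, the averaged symbol $\xi^2+\langle V\rangle$ has the $\infty$-shaped level curve studied in [HiSj3]. The theorem also allows any number of saddle points on a level, and degenerate ones. The branching problem is thus reduced to a selfadjoint one, of the kind studied in [CoPa].

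The reality of $iP$ is used throughout. We do not treat the general analytic symbols of [HiSj3], for which the loop actions are complex and $Y$-shaped spectra occur. We also do not know whether the factor $\sqrt{j+1}$ in (1.6) can be removed.

Several of our tools come from other subjects.

- The positivity argument in Section 2 goes back to [GaKr] and [KaMc].
- Apart from the potential term, (1.4) is Matytsin's action [Ma], which governs the large deviations of non-intersecting Brownian motions [GuZe, Gu]. Those works suggest the leading term in (1.5).
- Our proof of (1.5) combines the Donsker–Varadhan inequality [DoVa], the orbitals of March and Young [MaYo], and coherent states as in [Li]. For the principal exponent of periodic parabolic operators with small diffusion, see [LLPZ].
- The Lagrangian equation of Section 4, with $V=0$ and $h=0$, occurs in mean field games [CaMuPo]. Munoz [Mu] observed that its degeneracy at a simple turning point is that of a radial Laplacian.
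- The energy estimates in finite smoothness in Section 6 are in the spirit of [KoNi].

Theorem 1.1 is proved in Sections 2 and 3. Section 4 gives a criterion for counting the $\lambda_j$ exactly. It is applied in Sections 5 and 6 to prove Theorems 1.2 and 1.3.

## 2. Floquet exponents and the variational problem

The operators $Q(t)$ are selfadjoint on the common domain $\mathcal D=\{u\in H^2;\ x^2u\in L^2\}$, and depend smoothly on $t$. By parabolic theory [Pa, Ch. 5], the solutions of $\omega hu_t+Qu=0$ are $C^1$ in $L^2$ and continuous in $\mathcal D$ for $t>0$, and up to $t=0$ for data in $\mathcal D$. Moreover $M:L^2\to\mathcal D$ is bounded, so $M$ is compact.

Identify $\bigwedge^mL^2(\mathbf R)$ with $L^2(\Omega)$, where $\Omega=\{x_1<\dots<x_m\}$. Then $\bigwedge^mM$ is the evolution operator of
$$\omega h\partial_t-h^2\Delta+\mathbf V,\qquad\mathbf V=\sum_iV(t,x_i),$$
with Dirichlet conditions on $\partial\Omega$. Its kernel is strictly positive, by the Feynman–Kac formula.

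We use Jentzsch's theorem [Sc, V.6.6]: a compact operator on $L^2$ with strictly positive kernel has positive spectral radius, this radius is an algebraically simple eigenvalue with a strictly positive eigenfunction, and all other eigenvalues have smaller modulus. The eigenvalues of $\bigwedge^mM$ are the $m$-fold products of those of $M$. By induction on $m$ we obtain

**Proposition 2.1.** *The non-zero eigenvalues of $M$ form an infinite sequence of simple positive eigenvalues $e^{-2\pi\epsilon\lambda_j/h}$. For each $m$ there is a function $\mathbf u>0$ on $\mathbf T\times\Omega$, satisfying the Dirichlet condition, with*
$$(\omega h\partial_t-h^2\Delta+\mathbf V)\mathbf u=S_m\mathbf u,\qquad S_m=\sum_{j<m}\lambda_j. \tag{2.1}$$

We turn to (1.3) and (1.4). The functional $\mathcal A$ is convex in $(r,rv)$, so $\mathcal E$ is convex. For $0\le r\in L^3$ with $(1+x^2)r\in L^1$, put
$$\mathcal L(r,\varphi)=\frac1\pi\Big\langle\int\Big(\frac{r^3}3+(V_\varphi-\lambda)r\Big)dx\Big\rangle .$$
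This is concave in $\varphi$ and convex in $r$. Its sublevel sets in $r$ are bounded and closed in $L^3$, hence weakly compact. These are the hypotheses of the minimax theorem [AuEk, Theorem 6.2.7], which gives
$$\inf_r\sup_\varphi\mathcal L=\sup_\varphi\inf_r\mathcal L=-\mathcal G(\lambda).$$

If $\sup_\varphi\mathcal L(r,\varphi)$ is finite, then $|\iint r\varphi_t|\le C\|\varphi_x\|_{L^2(r)}$. By the Riesz theorem, $\iint r(\varphi_t+v\varphi_x)=0$ for all $\varphi$, with some $v$ in the closure of the set of all $\varphi_x$ in $L^2(r)$. The supremum then equals $\mathcal A(r,v)-\lambda I$. For every admissible $(r,v)$ it is at most $\mathcal A(r,v)-\lambda I$, because $\omega v\varphi_x-\varphi_x^2\le\omega^2v^2/4$. Thus
$$\mathcal G(\lambda)=\sup_{I\ge0}\big(\lambda I-\mathcal E(I)\big). \tag{2.2}$$

Let $\gamma_\delta$ be the centered Gaussian density of variance $\delta^2$, and let $*$ denote convolution in $x$. By Taylor's formula,
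$$V*\gamma_\delta\le V+\kappa\delta^2/2. \tag{2.3}$$
Convolving $r$ and $rv$ with $\gamma_\delta$ gives an admissible pair with the same action. The first and third terms in (1.4) do not increase, by Jensen's inequality. The second increases by at most $\kappa\delta^2I/2$.

Suppose that $\mathcal A(r,v)\le\mathcal E(I)+\beta$, and let $B$ be the first term in (1.4). After convolution, this term is at most $\pi I^3/(6\delta^2)$. Hence
$$B\le\frac{\pi I^3}{6\delta^2}+\frac{\kappa\delta^2I}2+\beta,$$
and the best $\delta$ gives $B\le\sqrt{\pi\kappa/3}\,I^2+\beta$. Using the pairs $((1\pm c)r,v)$ and letting $\beta\to0$, we get
$$\mathcal E(I+cI)+\mathcal E(I-cI)-2\mathcal E(I)\le\sqrt{12\pi\kappa}\,(cI)^2,\qquad 0\le c\le1 .$$
So $0\le\mathcal E''\le7\sqrt\kappa$. Multiplying a fixed $r$ by a small constant also shows that $\mathcal E(I)=O(I)$ as $I\to0$.

Finally, suppose that $\mathcal E$ is affine on $[I_1,I_2]$, and take minimizing sequences $r_1,r_2$ at the endpoints. For $a,b\ge0$ we have $\frac12(a^3+b^3)-(\frac{a+b}2)^3\ge\frac38|a-b|^3$, so $r_1-r_2\to0$ in $L^3$. The second moments are bounded, so the convergence also holds in $L^1$, and $I_1=I_2$. We have proved

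**Proposition 2.2.** *The function $\mathcal E$ is strictly convex, $F=\mathcal E'$ has Lipschitz constant at most $7\sqrt\kappa$ on $[0,\infty)$, and (2.2) holds.*

## 3. Estimates for sums of exponents

Throughout this section, $I=hm$.

*The lower bound.* If $\psi$ is real and bounded with all its derivatives, then
$$e^{\psi/h}(\omega h\partial_t+Q)e^{-\psi/h}=\omega h\partial_t+(2\psi_xh\partial_x+h\psi_{xx})+h^2D_x^2+V_\psi . \tag{3.1}$$
The term in parentheses is skew-symmetric. The energy estimate on $\bigwedge^mL^2$ therefore bounds the spectral radius of $\bigwedge^mM$ and gives $S_m\ge\langle s_m\rangle$. Here $s_m(t)$ is the sum of the $m$ lowest eigenvalues of $h^2D_x^2+V_\psi(t,\cdot)$. In particular $\lambda_0\ge\min V$.

Take $\psi=\varphi*\gamma_\delta$ with $\varphi\in C_0^\infty$. By (2.3) and Jensen's inequality,
$$V_\psi\ge V_\varphi*\gamma_\delta-\kappa\delta^2/2 .$$
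Let $f_1,\dots,f_m$ be the $m$ lowest normalized eigenfunctions, and put
$$n(x,\xi)=\sum_i\Big|\int f_i(y)\,\gamma_\delta(y-x)^{1/2}e^{-iy\xi/h}dy\Big|^2 .$$
Then $0\le n\le1$ by Bessel's inequality. Plancherel's formula gives $\iint n\,dx\,d\xi=2\pi I$ and
$$h\sum_i\big((h^2D_x^2+V_\varphi*\gamma_\delta)f_i\,\big|\,f_i\big)=\frac1{2\pi}\iint(\xi^2+V_\varphi)\,n\,dx\,d\xi-\frac{h^2I}{4\delta^2}.$$
For every $\lambda$, the first term on the right is at least $\lambda I-\frac2{3\pi}\int(\lambda-V_\varphi)_+^{3/2}dx$.

Average in $t$, take $\lambda=F(I)$, optimize in $\varphi$ and use (2.2). The result is
$$hS_m\ge\mathcal E(I)-\Big(\frac{h^2}{4\delta^2}+\frac{\kappa\delta^2}2\Big)I. \tag{3.2}$$

*The upper bound.* Let $\beta>0$. Take an almost minimizing pair of action $I$, and convolve $r$ and $rv$ with a narrow mollifier in $t$ and with $\gamma_\delta$ in $x$. We obtain a smooth admissible pair, with $r$ positive and bounded, such that
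$$\mathcal A(r,v)\le\mathcal E(I)+\frac{\kappa\delta^2I}2+\beta,\qquad\int\frac{r_x^2}r\,dx\le\frac{\pi I}{\delta^2}. \tag{3.3}$$
The second bound follows from the Cauchy–Schwarz inequality and $\int\gamma_\delta'^2/\gamma_\delta=\delta^{-2}$.

The function $\alpha(t,x)=\frac2I\int_{-\infty}^xr$ increases from $0$ to $2\pi$, and $\alpha_t+v\alpha_x=0$. The $m$ functions
$$\psi_k=(\alpha_x/2\pi)^{1/2}e^{ik\alpha},\qquad k=-\tfrac{m-1}2,\dots,\tfrac{m-1}2,$$
are orthonormal, with $\sum|\psi_k|^2=r/(\pi h)$. Since $\sum k^2\le m^3/12$,
$$h\sum_k\|h\partial_x\psi_k\|^2\le\frac1{3\pi}\int r^3dx+\frac{h^2}{4\pi}\int\frac{r_x^2}r\,dx. \tag{3.4}$$

Their determinant $\det(\psi_k(x_i))$ is a constant multiple of
$$\prod_i\alpha_x(t,x_i)^{1/2}\prod_{i<j}\sin\frac{\alpha(t,x_j)-\alpha(t,x_i)}2,$$
which is positive on $\Omega$. Let $\Psi$ be the modulus of the determinant. It is bounded, normalized in $L^2(\Omega)$, and lies in the Dirichlet form domain. With $\mathbf v=(v(t,x_i))_i$, we have
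$$\partial_t\Psi^2+\operatorname{div}(\mathbf v\Psi^2)=0 .$$

Since $\mathbf v\Psi^2\in L^2(\mathbf T\times\Omega)$, this equation can be tested against $\ln(1+\mathbf u/c)\in H_0^1(\mathbf T\times\Omega)$, for $c>0$. Multiply (2.1) by $\Psi^2/(\mathbf u+c)$ and put $G=\nabla\mathbf u/(\mathbf u+c)$. We get
$$\begin{aligned}\Big\langle\int_\Omega(S_m-\mathbf V)\frac{\mathbf u\,\Psi^2}{\mathbf u+c}\Big\rangle&=\Big\langle\int_\Omega\big(-\omega h\Psi^2\,\mathbf v\cdot G+2h^2\Psi\nabla\Psi\cdot G-h^2\Psi^2|G|^2\big)\Big\rangle\\&\le\Big\langle\int_\Omega\big|h\nabla\Psi-\tfrac\omega2\mathbf v\Psi\big|^2\Big\rangle .\end{aligned}$$
As $c\to0$, the left side tends to $S_m-\langle\int\mathbf V\Psi^2\rangle$.

The cross term on the right is a constant times $\iint vr_x\,dx\,dt$, and it vanishes. Indeed, multiplying $r_t+(rv)_x=0$ by $\ln(1+r/c)$ gives $\iint vr_x\,r/(r+c)=0$. We may let $c\to0$ because $|vr_x|\le rv^2+r_x^2/r$.

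Using (3.3) and (3.4), and letting $\beta\to0$, we find
$$hS_m\le\mathcal E(I)+\Big(\frac{h^2}{4\delta^2}+\frac{\kappa\delta^2}2\Big)I. \tag{3.5}$$
The best choice of $\delta$ in (3.2) and (3.5) gives (1.5).

*Individual exponents.* Let $\ell=\lceil\sqrt{j+1}\,\rceil$. Then
$$\frac{S_{j+1}-S_{j+1-\ell}}\ell\le\lambda_j\le\frac{S_{j+\ell}-S_j}\ell .$$
By (1.5), each side differs by at most $\sqrt{\kappa/2}\,h(2j+2+\ell)/\ell$ from the mean of $F$ over an interval of length $h\ell$ containing $h(j+\frac12)$. That mean differs from $F(h(j+\frac12))$ by at most $7\sqrt\kappa\,h\ell/2$. This gives (1.6) and completes the proof of Theorem 1.1. $\square$

## 4. Reduction to a one-dimensional selfadjoint operator

From now on $\epsilon$ is fixed, $h$ is small and $\lambda$ stays in a bounded set. Let $X(t,y)$ and $\Phi(t,y)$ be real functions with $w:=X_y>0$. Assume that $X-y$, $\Phi$ and $1/w$ are bounded in $C^5$, uniformly in $h$. The substitution
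$$u(t,X(t,y))=e^{-\Phi/h}w^{1/2}f(t,y)$$
is an isomorphism of $L^2$ and of $\mathcal D$.

Apply (3.1) with $\psi(t,X)=\Phi$, and use
$$\partial_x^2(w^{1/2}f)=w^{-3/2}f_{yy}-w^{-1}(w^{-1/2})_{yy}f .$$
The equation $(\omega h\partial_t+Q-\lambda)u=0$ becomes
$$\omega hf_t+e\,hf_y+w^{-2}L(t)f=0,\qquad L(t)=h^2D_y^2+Z(t,y), \tag{4.1}$$
where
$$e=w^{-2}(2\Phi_y-\omega X_tw),\qquad\rho=\omega h\frac{w_t}w+h^2w^{-3/2}(w^{-1/2})_{yy}, \tag{4.2}$$
$$Z=w^2\Big(V(t,X)+\frac{\omega^2}4X_t^2+\rho-\omega\Phi_t-\lambda\Big)-\frac{w^4e^2}4+\frac h2(w^2e)_y. \tag{4.3}$$

If $e=0$ and $Z$ is independent of $t$, then $(Lf|f)$ decreases along solutions, whatever $w$ is. The next result shows that it suffices to have these conditions in the classically allowed region.

**Proposition 4.1.** *Let $n\ge2$. Let $Z_0(y)$ satisfy $|Z_0|+|Z_0'|\le C(1+y^2)$ and $Z_0\ge y^2/C-C$, and put $\theta=\min(1,(Z_0)_+)$. Assume that*
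$$|Z-Z_0|+|Z_t|+|e|+|e_y|\le C\big(h^n+\theta^{2n+1}(1+y^2)\big), \tag{4.4}$$
$$Z\ge Z_0/C-Ch^n\quad\text{where }Z_0>0. \tag{4.5}$$
*Suppose that $L_0=h^2D_y^2+Z_0$ has no eigenvalue in $(-h^{n/2},h^{n/2})$. If $h$ is small enough, depending only on $n$, $\epsilon$ and the uniform bounds above, then $\lambda$ is not one of the $\lambda_j$, and $\#\{j;\ \lambda_j<\lambda\}$ equals the number of negative eigenvalues of $L_0$.*

*Proof.* We work with real functions. Note that $(Z_0)_+$ is comparable to $\theta(1+y^2)$, that $\theta'$ is bounded, and that $\theta=1$ for large $|y|$.

Let $L=(1-s)L_0+sL(t)$ with $0\le s\le1$. Integration by parts and (4.5) give
$$(Lf|\theta^{2n}f)\ge\frac12\|\theta^nhf_y\|^2+\frac1C\int\theta^{2n+1}(1+y^2)f^2-Ch^n\|f\|^2-Ch^2\int\theta^{2n-2}f^2 .$$
Young's inequality gives $h^2\theta^{2n-2}\le\beta\theta^{2n+1}+C_\beta h^{(4n+2)/3}$ for any $\beta>0$. Since also $\theta^{4n}\le\theta^{2n+1}$, we obtain
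$$\|\theta^nhf_y\|^2+\int\theta^{2n+1}(1+y^2)f^2\le C\big(\|Lf\|^2+h^n\|f\|^2\big). \tag{4.6}$$

The eigenvalues $\mu(s)$ of $L$ are simple. By (4.4) and (4.6), they satisfy $|\mu'(s)|\le C(\mu^2+h^n)$. None of them can therefore reach $[-h^{n/2}/2,h^{n/2}/2]$. Hence $L(t)$ has as many negative eigenvalues as $L_0$, and
$$h^n\|f\|^2\le4\|L(t)f\|^2. \tag{4.7}$$

Now let $f$ solve (4.1), and write $L=L(t)$. Integrating the term $(e\,hf_y|Lf)$ by parts, we find
$$\omega h\frac d{dt}(Lf|f)=-2\|w^{-1}Lf\|^2+h\int\Big(\big(\omega Z_t+(eZ)_y\big)f^2-e_yh^2f_y^2\Big)dy .$$
Here $e$ and $e_y$ are bounded, $|Z|+|Z_y|\le C(1+y^2)$, and $\|hf_y\|^2\le\|Lf\|^2+C\|f\|^2$. By (4.4), (4.6) and (4.7), the last term is $O(h)\|Lf\|^2$.

Let $\widetilde M$ be the period map of (4.1), which is similar to $e^{2\pi\epsilon\lambda/h}M$. We have shown that the form $q(f)=(L(0)f|f)$ satisfies
$$q(\widetilde Mf)<q(f),\qquad0\ne f\in\mathcal D .$$
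In particular, $1$ is not an eigenvalue of $\widetilde M$.

Write $\mathcal D=\mathcal D_+\oplus\mathcal D_-$ according to the spectrum of $\widetilde M$ outside and inside the unit circle. For $f\in\mathcal D_\pm$ we have $\widetilde M^{\mp k}f\to0$ in $\mathcal D$ as $k\to\infty$. Thus $q$ is negative definite on $\mathcal D_+$ and positive definite on $\mathcal D_-$. Its Morse index is therefore $\dim\mathcal D_+=\#\{j;\ \lambda_j<\lambda\}$. $\square$

It remains to choose $X$ and $\Phi$ so that $Z$ is close to $-W$, for some function $W(y)$. Put $g=-\frac23w^{-3}$ and
$$K=w^{-2}W+V(t,X)+\frac{\omega^2}4X_t^2+\rho, \tag{4.8}$$
$$R=\frac{\omega^2}2X_{tt}+Wg_y+\frac32W_yg-V_x(t,X)-\frac{\rho_y}w. \tag{4.9}$$
Since $(w^{-2}W)_y=-w(Wg_y+\frac32W_yg)$, we have the identity
$$K_y=\frac{\omega^2}2(X_tw)_t-wR. \tag{4.10}$$
The equations $e=0$ and $Z=-W$ read $2\Phi_y=\omega X_tw$ and $\omega\Phi_t=K-\lambda$. By (4.10), their compatibility condition is $R=0$. For $h=0$, this equation is elliptic where $W>0$.

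## 5. Invariant tori for convex potentials

In this section $V_{xx}\ge\kappa_0>0$. We take $W=2I-y^2$, and write $a=\sqrt{2I}$ and $y=a\sigma$, with $|\sigma|\le1$.

*The classical equation.* Let $\mathfrak m$ denote the mean value with respect to $(1-\sigma^2)^{1/2}d\sigma$. Write $X=x_0(t)+a\mathcal Jw$, where $\mathcal Jw$ is the primitive of $w$ in $\sigma$ with $\mathfrak m\mathcal Jw=0$.

Consider the equation $R=0$, with $\rho_y/w$ replaced by a given function $f$. We take its mean and its $y$-derivative, using $W^{1/2}(Wg_y+\frac32W_yg)=(W^{3/2}g)_y$. For $a>0$ this gives the equivalent system
$$\frac{\omega^2}2x_0''=\mathfrak m\big(V_x(t,X)+f\big),\qquad\frac{\omega^2}2w_{tt}+\Delta g-3g=V_{xx}(t,X)w+f_y. \tag{5.1}$$
Here $\Delta=(1-\sigma^2)\partial_\sigma^2-5\sigma\partial_\sigma$ is the Laplacian on the zonal functions of $S^5$. Since $g'(w)>0$, the second equation is elliptic on the closed manifold $\mathbf T\times S^5$. We first take $f=0$ and let $a$ be any real number.

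*A priori bounds.* We have $-3g=2w^{-3}$. Evaluating (5.1) at a maximum and at a minimum of a positive solution $w$ gives
$$2/\kappa\le w^4\le2/\kappa_0. \tag{5.2}$$
The first equation, at the extrema of $x_0$, then bounds $x_0$.

The second equation is now uniformly elliptic, in divergence form, with bounded right side. The De Giorgi–Nash theorem gives a Hölder bound for $w$. The Schauder estimates then bound all derivatives of $(x_0,w)$, locally uniformly in $a$; see [GiTr, Ch. 6 and 8]. In this bootstrap $\mathcal Jw$ is at least as regular as $w$, since $\nabla\mathcal Jw=w\nabla\sigma$ on $S^5$.

*The linearization.* View (5.1) as a smooth map from zonal $C^{2,1/2}$ pairs to zonal $C^{0,1/2}$ pairs. Its differential is Fredholm of index $0$, since $\frac{\omega^2}2\partial_t^2+g'(w)\Delta-1$ is invertible.

Let $(\dot x_0,\dot w)$ lie in the kernel. If $a\ne0$, the variation $\dot X=\dot x_0+a\mathcal J\dot w$ satisfies
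$$\frac{\omega^2}2\dot X_{tt}+(1-\sigma^2)^{-1/2}\partial_\sigma\big((1-\sigma^2)^{3/2}g'(w)\dot X_\sigma\big)=V_{xx}(t,X)\dot X. \tag{5.3}$$
Multiplying by $(1-\sigma^2)^{1/2}\dot X$ and integrating, we get $\dot X=0$. If $a=0$, the first equation gives $\dot x_0=0$. Then $\mathcal J\dot w$ satisfies (5.3), so it vanishes. The differential is thus invertible.

Join $V$ to $x^2$ by a segment of uniformly convex potentials. By the a priori bounds and the implicit function theorem, the number of solutions with $w>0$ is finite and constant along the segment. For the potential $x^2$, (5.2) shows that the only solution is $w=1$, $x_0=0$.

Hence (5.1) has exactly one solution with $w>0$, and it is smooth in $(t,\sigma,a)$. By uniqueness it is invariant under $(\sigma,a)\mapsto(-\sigma,-a)$. For $a=0$ it is independent of $\sigma$, since the same argument can be run among such functions.

*Smoothness at $I=0$.* Let $\mathcal S$ be the class of smooth functions of $(t,\sigma,a)$ which have this invariance, and whose $k$-th Taylor coefficient at $a=0$ is a polynomial of degree at most $k$ in $\sigma$, for every $k$.

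These are exactly the restrictions to $\{y^2\le2I\}$ of smooth functions of $(t,y,I)$. Indeed, each Taylor term is a polynomial in $(y,I)$, so Borel's lemma reduces us to a function which is flat at $a=0$. Such a function can be extended with compact support in $\sigma$, keeping it flat at $a=0$. Its further extension by zero to $I\le0$ is smooth in $(t,y,I)$.

At $a=0$, the differential of (5.1) preserves the pairs which are polynomials of degree at most $k$ in $\sigma$. It is injective and of index $0$ on them, so its inverse preserves them too. The operator $\mathcal J$ raises degrees by one, but it always comes with a factor $a$.

Induction on the Taylor coefficients now shows that $w,X\in\mathcal S$. It also shows that the linearized system has its solution in $\mathcal S$ when $f\in\mathcal S$. We can therefore solve $R=0$ successively in powers of $h$, and we have proved

**Proposition 5.1.** *There are smooth functions $X_\nu(t,y,I)$, $\nu\ge0$, defined near $\{y^2\le2I\}$, with $\partial_yX_0>0$, such that for every $n$ the function $X=\sum_{\nu<n}h^\nu X_\nu$ satisfies*
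$$R=O(h^n+W_-^{\infty}),$$
*with all derivatives, locally uniformly. Here $W_-=\max(-W,0)$.*

*Extension to the forbidden region.* Let $I$ stay in a bounded interval of $[0,\infty)$. We modify $X$ for $y>a$; the region $y<-a$ is treated in the same way.

First take $h=0$ and put $A=V_x(t,X)-\frac{\omega^2}2X_{tt}$. By Proposition 5.1, $A=2yw^{-3}+O(W_-)$ for $y\ge a$ close to $a$. Since $W_-\le2y(y-a)$, there are $c,\delta>0$ such that $A\ge cy$ on $[a,a+2\delta]$.

On an interval $[a+\delta,a+\delta+\delta']$, use a cutoff in $y$ to pass from $w$ to $1$. This changes $X$ and $X_{tt}$ by $O(\delta')$ there, so $A\ge cy/2$ if $\delta'\ll\delta$. To the right of this interval, $X=y+\beta(t)$ and $A_y\ge\kappa_0$. Far out, where $V_x$ dominates, we cut off $\beta$ slowly.

The result is a function $X$, equal to $y$ for large $|y|$, with $A/y\ge c'>0$ for $|y|>a$. Finally we add the terms $h^\nu X_\nu$, cut off in $a+\delta/2\le|y|\le a+\delta$.

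Define $\lambda=\lambda(I;h)$ and $\Phi$ by
$$\lambda=\langle K\rangle|_{y=0},\qquad\omega\Phi_t=K-\lambda\ \text{ at }y=0,\qquad2\Phi_y=\omega X_tw,\qquad\Phi(0,0)=0.$$
Then $\Phi$ is bounded and $e=0$. By (4.3) and (4.10),
$$Z=-W-w^2\int_0^ywR\,dy,\qquad(w^{-2}Z)_y=wA+\rho_y .$$

Take $Z_0=-W$. For $|y|\le a+\delta/2$, the first formula gives (4.4) and (4.5), provided $\delta$ was chosen small. For $|y|\ge a+\delta/2$, the function $\theta$ is bounded below, so (4.4) is clear. In that region the second formula gives $Z\ge(y^2-a^2)/C$ when $h=0$. The terms containing $h$ change $w^{-2}Z$ by $O(h)$, so (4.5) holds there too.

*Proof of Theorem 1.2.* The eigenvalues of $L_0=h^2D_y^2+y^2-2I$ are $2(h(j+\frac12)-I)$. Let $n\ge4$, and apply Proposition 4.1 with $I=I_\pm=h(j+\frac12)\pm h^{n/2}$. We get $\lambda(I_-;h)<\lambda_j<\lambda(I_+;h)$.

The function $\lambda(I;h)$ is smooth, and its Taylor coefficients $\lambda^{(\nu)}(I)$ of order $\nu<n$ in $h$ do not depend on $n$. Hence
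$$\lambda_j\sim\sum_\nu h^\nu\lambda^{(\nu)}\big(h(j+\tfrac12)\big),$$
uniformly for bounded $hj$. Theorem 1.1 shows that $\lambda^{(0)}=F$.

For the potential $V(-t,x)$, the formal solution is $\sum(-h)^\nu X_\nu(-t,y,I)$, so the coefficients become $(-1)^\nu\lambda^{(\nu)}$. The period map becomes $M^*$, which has the same eigenvalues as $M$. The odd coefficients therefore vanish. $\square$

*Remark.* For $h=0$, $I>0$ and $s\in\mathbf R$, the phases $st\pm\int_0^y\sqrt W\,dy+i\Phi$ solve the eikonal equation $p=s-i\epsilon F(I)$ on $|y|<a$. The graphs of their differentials join to form a smooth Lagrangian torus, with the real actions $2\pi s$ and $2\pi I$.

## 6. Decoupling for a perturbation of fixed size

For a general $V$, the set $\{W>0\}$ changes its topology at the branching levels. We therefore treat all levels at once, taking the value $s$ of $W$ as an independent variable.

Choose $\chi\in C_0^\infty(\mathbf R;[0,1])$ with $V\ge E_0+3$ on $\operatorname{supp}(1-\chi)$, and put
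$$\widetilde V=\chi V+(1-\chi)(E_0+3)\le V,\qquad S=2+\sup_{\lambda\in J,\,y}|\lambda-\langle\widetilde V\rangle(y)| .$$
In this section $K$ and $R$ are formed with $\widetilde V$ in place of $V$.

Differentiation along the curves $s=W(y)$ is a vector field $D=\partial_y+b(y,s)\partial_s$, where $b$ is unknown. We want to solve
$$w=DX,\qquad\frac{\omega^2}2X_{tt}+sDg+\frac32bg=\widetilde V_x(t,X)+f,\qquad0\le s\le S. \tag{6.1}$$

*A lift to a sum of squares.* Write $s=|\eta|^2$ with $\eta\in\mathbf R^5$. Let $\|\cdot\|_k$ be the norm of $H^k(\mathbf T\times\mathbf R\times\mathbf R^5)$. For functions which are radial in $\eta$,
$$\partial_sf=\frac12\int_0^1(\partial_{\eta_1}^2f)(\tau\eta_1,\eta')\,d\tau .$$
Thus $\partial_s:H^k\to H^{k-2}$ is bounded on such functions. In particular, $H^k$ bounds for large $k$ give $C^\ell$ bounds in $(t,y,s)$ up to $s=0$, for any prescribed $\ell$.

Let $\zeta\in C_0^\infty(\mathbf R^5)$ be radial and equal to $1$ for $s\le S+1$, and put
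$$H_i=\zeta(\eta)\Big(\eta_i\partial_y+\frac b2\partial_{\eta_i}\Big),\qquad1\le i\le5 .$$
On radial functions, and where $\zeta=1$, we have
$$H_i=\eta_iD,\qquad\sum_iH_i^2=sD^2+\frac52bD. \tag{6.2}$$
The second operator is the one which appears when $D$ is applied to (6.1).

Below, "mean zero" refers to the average in $t$. The following result is proved in Appendix A.

**Proposition 6.1.** *Let $k\ge6$, and let $b$ be real and independent of $t$, with $\|b\|_k\le C_0$. Let $G_0,\dots,G_5\in H^k$ have mean zero. If $\epsilon$ is small enough, the equation*
$$\frac{\omega^2}2u_{tt}+2\sum_iH_i^2u=G_0+\sum_iH_iG_i \tag{6.3}$$
*has a unique solution $u\in H^k$ of mean zero, and*
$$\omega\|u\|_k+\sum_i\|H_iu\|_k\le C\Big(\epsilon\|G_0\|_k+\sum_i\|G_i\|_k\Big). \tag{6.4}$$
*The threshold for $\epsilon$ and the constant $C$ depend only on $k$, $C_0$ and $\zeta$.*

*The iteration.* Let $k\ge7$, and let $f$ be real and radial, with $\|f\|_{k+2}\le1$. Our unknowns are real functions $Y,u,u_1,\dots,u_5$ of mean zero, with $H^k$ norms at most $\epsilon^{1/2}$. We require $Y$ and $u$ to be radial, and the vector $(u_i)$ to be $O(5)$-equivariant. This set is complete for the $H^{k-1}$ distance.

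Put $X=y+Y$, $w=1+u$, $g=g(w)$ and $g_i=g'(w)u_i$. For any function $A$, let $\Pi A=A-g\langle A\rangle/\langle g\rangle$, which has mean zero. Define
$$A=\zeta\widetilde V_x(t,X)+f-\zeta\sum_i\eta_ig_i,\qquad b=\frac{2\langle A\rangle}{3\langle g\rangle},$$
$$G_0=\Pi\big(\zeta\widetilde V_{xx}(t,X)w+Df\big)-\sum_i\frac{\langle g_i\rangle}{\langle g\rangle}\Pi g_i,\qquad G_i=2u_i-\Pi g_i .$$
The new $Y$ is the mean zero solution of $\frac{\omega^2}2Y_{tt}=\Pi A$. The new $u$ solves (6.3), and the new $u_i$ is $H_i$ applied to the new $u$. The symmetries are preserved, by uniqueness.

Since $H^k$ is an algebra, $A$, $b$ and $G_0$ are $O(1)$ in $H^k$, uniformly in $\epsilon$. The term $G_i$ is linear in $u_i$. It vanishes when $u=0$, because $g'(1)=2$ and $\langle u_i\rangle=0$. Hence $\|G_i\|_k=O(\epsilon)$, and by (6.4) the new unknowns satisfy
$$\|Y\|_k+\|u\|_k=O(\epsilon^2),\qquad\|u_i\|_k=O(\epsilon). \tag{6.5}$$

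Next take two sets of unknowns at $H^{k-1}$ distance $d$, and mark the second by primes. In $H^{k-1}$, the differences of $\Pi A$, $b$ and $G_0$ are $O(d)$, and those of the $G_i$ are $O(\epsilon^{1/2}d)$. Also $H_i-H_i'=O(d):H^k\to H^{k-1}$.

Let $u,u',u_i'$ now denote the new values. Then $u-u'$ solves (6.3), with $G_0$ and $G_i$ replaced by
$$G_0-G_0'+\sum_i(H_i-H_i')(G_i'-2u_i'),\qquad G_i-G_i'-2(H_i-H_i')u' .$$
By (6.4) in $H^{k-1}$ and (6.5), the new distance is $O(\epsilon^{1/2}d)$.

For small $\epsilon$ there is thus a unique fixed point. The same estimate shows that it depends on $f$ in a Lipschitz way, from the $H^{k+1}$ norm to the $H^{k-1}$ norm.

*The fixed point solves (6.1).* At the fixed point we have $g_i=H_ig$, and hence $H_i(g/\langle g\rangle)=\Pi g_i/\langle g\rangle$. Equation (6.3) then reads
$$\frac{\omega^2}2w_{tt}+\Pi\sum_iH_i^2g=\Pi\big(\zeta\widetilde V_{xx}(t,X)w+Df\big). \tag{6.6}$$

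Where $\zeta=1$, the equation for $Y$ is the second equation in (6.1). Apply $D$ and then $\Pi$ to it. Use (6.2) and $\Pi((Db)g)=0$, and subtract (6.6). We get
$$\frac{\omega^2}2(DX-w)_{tt}=\Pi\big(\widetilde V_{xx}(t,X)(DX-w)\big).$$
Since $DX-w$ has mean zero and $\omega$ is large, $DX=w$. We have proved

**Proposition 6.2.** *Let $k\ge7$, and let $\epsilon$ be small enough, depending on $k$. For real radial $f$ with $\|f\|_{k+2}\le1$, the system (6.1) has a solution with*
$$\|X-y\|_k+\|w-1\|_k\le C\epsilon^2,\qquad\|b\|_k\le C,$$
*where $C$ is independent of $\epsilon$. The solution is Lipschitz in $f$, from the $H^{k+1}$ norm to the $H^{k-1}$ norm.*

*Lower order terms.* Put $n=2N+2$, and take $k$ very large in terms of $n$. Choose $\epsilon_0$ so that Proposition 6.2 applies for all indices between $7$ and $k$. The solutions for different indices agree, by uniqueness of the fixed point. Now fix $\epsilon\le\epsilon_0$. From here on, constants multiplying powers of $h$ may depend on $\epsilon$.

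Given $f$, form $\rho$ as in (4.2), with $D$ in place of $\partial_y$, and put $\mathcal R(f)=D\rho/w$. On the unit ball of $H^\ell$, the map $\mathcal R$ is $O(h)$ in $H^{\ell-8}$. On that ball it has Lipschitz constant $O(h)$ from $H^{\ell-1}$ to $H^{\ell-9}$.

The iterates $f_0=0$, $f_{\nu+1}=\mathcal R(f_\nu)$ therefore satisfy $f_n-f_{n-1}=O(h^n)$, in a Sobolev space of as high an order as we wish. We use the solution of (6.1) with $f=f_{n-1}$.

This solution also has as many bounded derivatives in $h$ as we wish. To see this, put $h=h_0\sin\vartheta$ with $h_0$ small, and repeat the construction with $\vartheta\in\mathbf T$ as an additional variable in the Sobolev spaces. By uniqueness, the restrictions to fixed $\vartheta$ are the iterates above.

Form $K$ as in (4.8), with $s$ in place of $W$, and put $q(y,s)=\langle K\rangle$. The identity (4.10) holds with $D$ in place of $\partial_y$, and $R=O(h^n)$. Hence, for $0\le s\le S$ and with many derivatives,
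$$Dq=O(h^n),\qquad q=s+\langle\widetilde V\rangle(y)+O(\epsilon^2)+O(h). \tag{6.7}$$

*Return to one level.* Extend $Y$ and $q-s-\langle\widetilde V\rangle$ to $|s|\le S$ by a fixed linear extension operator which is bounded in the $C^\ell$ norms. For $\lambda\in J$, the equation $q(y,W)=\lambda$ has a unique solution
$$W=\lambda-\langle\widetilde V\rangle(y)-U(y,\lambda;h),\qquad U=O(\epsilon^2)+O(h).$$
The estimate for $U$ holds with many derivatives in $(y,\lambda)$.

Put $X(t,y)=y+Y(t,y,W)$, and let $w,\rho,K,R$ now be as in Section 4. They are the restrictions to $s=W$ of functions on the strip $|s|\le S$. These functions are obtained by replacing $W$ by $s$, and $\partial_y$ by
$$\widetilde D=\partial_y-(q_y/q_s)\partial_s .$$

By (6.7), $\widetilde D=D+O(h^n)\partial_s$ for $s\ge0$. The functions $R$ and $\langle K\rangle-q$ on the strip are therefore $O(h^n)$ for $s\ge0$, with many derivatives. Taylor's formula at $s=0$ gives, with derivatives of order at most $2$,
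$$R,\ \langle K\rangle-\lambda=O(h^n+W_-^{2n+1}). \tag{6.8}$$
For $h$ small in terms of $\epsilon$, (6.5) shows that these two functions are $O(1)$ and $O(\epsilon^2)$, respectively, in $C^1$ on the strip. Hence also
$$|R|\le CW_-+O(h^n),\qquad|\langle K\rangle-\lambda|\le C\epsilon^2W_-+O(h^n), \tag{6.9}$$
with $C$ independent of $\epsilon$.

Let $\partial_t^{-1}$ denote the mean zero primitive, and define the bounded function
$$\Phi=\epsilon\,\partial_t^{-1}(K-\langle K\rangle)+\frac\omega2\int_0^y\chi\,\langle X_tw\rangle\,dy .$$
By (4.2), (4.3) and (4.10),
$$w^2e=-2\epsilon\,\partial_t^{-1}\big(wR-\langle wR\rangle\big)-\omega(1-\chi)\langle X_tw\rangle,$$
$$Z=-W+w^2(\langle K\rangle-\lambda)+w^2(V-\widetilde V)(t,X)-\frac{w^4e^2}4+\frac h2(w^2e)_y .$$
We take
$$Z_0=-W+\langle V-\widetilde V\rangle=\langle V\rangle+U-\lambda .$$

Let $\epsilon_0$ be small. Then $W\le-1$ whenever $y$ or $X(t,y)$ lies in $\operatorname{supp}(1-\chi)$. It follows that $\theta=\min(1,W_-)$, and (4.4) is a consequence of (6.8).

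From (6.5) and (6.9) we get $|e|\le C\epsilon W_-+O(h^n)$. Since $W$ is bounded, we find on $\{W<0\}$ that
$$Z\ge\tfrac12W_-+w^2(V-\widetilde V)(t,X)-O(h^n).$$
As $V-\widetilde V$ is non-negative and grows quadratically, this gives (4.5).

*Proof of Theorem 1.3.* Let $\mu_j(\lambda)$ first denote the eigenvalues of $h^2D_y^2+\langle V\rangle+U$. For small $\epsilon_0$ and $h$, we have $|\mu_j'|\le\sup|\partial_\lambda U|\le\frac12$.

Call $\lambda\in J$ *good* if $|\mu_i(\lambda)-\lambda|\ge h^{n/2}$ for all $i$. Only $O(1/h)$ indices can violate this condition, each on an interval of length at most $4h^{n/2}$. The other $\lambda$ thus form a set of measure $O(h^{n/2-1})=O(h^N)$.

For good $\lambda$, Proposition 4.1 shows that $\lambda$ is not an exponent, and that
$$\#\{i;\ \lambda_i<\lambda\}=\#\{i;\ \mu_i(\lambda)<\lambda\}.$$
If $\lambda_j\le E_0$, we can choose good values $\lambda^-<\lambda_j<\lambda^+$ within $O(h^N)$ of $\lambda_j$. Then $\mu_j(\lambda^-)>\lambda^-$ and $\mu_j(\lambda^+)<\lambda^+$, which gives (1.9).

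Finally, replace $U$ by its Taylor polynomial of degree $N-1$ in $h$. This changes each $\mu_j$ by $O(h^N)$, and the operator becomes (1.8). $\square$

## Appendix A. Proof of Proposition 6.1

The coefficients of $H_i$ are real and lie in $C_b^\infty+H^k$. Since $k$ exceeds half the dimension plus one, the Moser commutator estimate gives $\|[\partial^\alpha,H_i]f\|_0\le C\|f\|_k$ for $|\alpha|\le k$. The divergence of $H_i$ is bounded. Consequently there is a bounded operator $B_i$ on $H^k$ such that
$$(H_if|v)_k=-(f|(H_i+B_i)v)_k,\qquad f,v\in H^{k+1}. \tag{A.1}$$
The identity extends to $f\in H^k$, if the left side is read as the pairing of $H^{k-1}$ with $H^{k+1}$.

Let $\mathcal V\subset H^k$ be the closure of the mean zero functions in $H^{k+1}$ for the norm
$$\|v\|_{\mathcal V}^2=\omega^2\|v_t\|_k^2+\sum_i\|H_iv\|_k^2 .$$
By Wirtinger's inequality, $\|v\|_k\le\|v_t\|_k\le\epsilon\|v\|_{\mathcal V}$. For small $\epsilon$, the bounded form
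$$\frac{\omega^2}2(u_t|v_t)_k+2\sum_i\big(H_iu\,\big|\,(H_i+B_i)v\big)_k$$
is therefore coercive on $\mathcal V$, uniformly in $\epsilon$.

The functional
$$v\mapsto-(G_0|v)_k+\sum_i\big(G_i\,\big|\,(H_i+B_i)v\big)_k$$
has norm at most $C(\epsilon\|G_0\|_k+\sum_i\|G_i\|_k)$ on $\mathcal V$. The Lax–Milgram theorem gives $u\in\mathcal V$ which represents it, and $u$ satisfies (6.4).

By (A.1), equation (6.3) holds when tested against functions of mean zero. Both sides have mean zero, so it holds in $H^{k-1}$. Uniqueness follows from the same coercivity estimate with $k=0$. $\square$
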